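\documentclass[a4paper,leqno,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Om}{\Omega}
\newcommand{\di}{\mathrm{d}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\strain}{\boldsymbol{\epsilon}}
\newcommand{\slope}{|\partial_z^-\F|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Alternate minimization in phase field fracture: the sharp threshold for the viscosity}
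\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the staggered scheme for planar phase field fracture in which the phase field is constrained only by its value at the previous time step and is penalized in $L^2$ with a viscosity $\delta\geq0$. We let $\delta$ and the time step $\tau$ vanish together, and we allow the inner iteration to stop at any moment. The discrete solutions are strongly compact in every regime. If $\delta/\tau\to\infty$, their limits are Balanced Viscosity evolutions. If $\delta/\tau$ stays bounded, as in the usual scheme with $\delta=0$, the limits satisfy an energy balance whose jumps are described by orbits of the algorithm at frozen time. An example for the Ambrosio--Tortorelli energy shows that such a jump can end in a state which no irreversible path reaches without raising the energy. Hence the condition $\delta/\tau\to\infty$ is necessary and sufficient for convergence to Balanced Viscosity evolutions for all data.
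\end{abstract}

\maketitle

\noindent{\small\textbf{MSC 2010:} 35Q74, 49J45, 74R05, 74R10.}

\section{Introduction}

Phase field models describe a crack in an elastic body $\Om\subset\R^2$ by a function $z\colon\Om\to[0,1]$, which is close to $0$ where the material is broken. The displacement $u$ and the phase field $z$ are driven by an energy of Ambrosio--Tortorelli type,
\begin{equation}\label{F}
\F(u,z):=\int_\Om W(z,\strain(u))+\tfrac12|\nabla z|^2+f(z)\,\di x\,,
\end{equation}
where, as in \cite{AMM}, $z$ degrades only the response to tension and shear. Since \cite{BFM}, equilibria of $\F$ have commonly been computed by minimizing alternately in $u$ and in $z$.

The limit of this procedure as the time step $\tau$ vanishes depends on how irreversibility is imposed. If $z$ must decrease at every inner iteration, Knees and Negri \cite{KN} and Almi and Negri \cite{AN} proved convergence to parametrized Balanced Viscosity (BV) evolutions. In computations one usually requires only that $z$ stay below its value $z_{i-1}$ at the previous time step. The convergence problem for this weaker constraint was left open in \cite{AN}. A viscous variant with truncation was treated in \cite{ABN}, and Almi \cite{A} then studied the scheme
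\begin{align}
u_{i,j}&:=\argmin\{\F(u,z_{i,j-1}):\ u=g(t_i)\text{ on }\partial_D\Om\}\,,\label{minu}\\
z_{i,j}&:=\argmin\{\F(u_{i,j},z)+\tfrac{\delta}{2\tau}\|z-z_{i-1}\|_2^2:\ z\leq z_{i-1}\}\,,\label{minz}
\end{align}
with $z_{i,0}:=z_{i-1}$. The main result of \cite{A} (Theorems 4.1 and 4.2) is that the three successive limits $j\to\infty$, $\tau\to0$, $\delta\to0$ produce a BV evolution, called there a vanishing viscosity evolution.

Other regimes are partly understood. For $\delta=0$, and with an exact equilibrium at each time step, Maggiorelli and Negri \cite{MN} proved compactness and Griffith's criterion in the steady regime. Their analysis is independent of the solver and does not identify the jumps. For exact incremental minimization, the joint limit with $\delta/\tau\to\infty$ gives BV solutions; see \cite{MRS} and, for damage with a $q$-Laplacian, $q>3$, \cite{KRZ19}. A finite ratio gives instead the visco-energetic solutions of \cite{MS}. Jumps resolved by discrete orbits also appear, in locally compact spaces and without irreversibility, in \cite{SS,AFKS}.

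In this paper we determine the limit of \eqref{minu}--\eqref{minz} as $(\tau,\delta)\to(0,0)$ in every regime, under the hypotheses of \cite{A}. The inner loop may be stopped after any number of iterations, with no condition on the residual. Theorem~\ref{t.main} shows that the reparametrized discrete solutions converge along subsequences, uniformly and strongly in $H^1$, and identifies the limit.
\begin{itemize}
\item If $\delta/\tau\to\infty$, the limit is a vanishing viscosity evolution.
\item If $\delta/\tau\to\rho\in[0,\infty)$, which includes $\delta=0$, the limit is a \emph{$\rho$-staggered evolution}. It is stable outside its jumps and satisfies an energy balance. Its jumps consist of stable states and of orbits of the algorithm at frozen time.
\end{itemize}
One might hope that the second kind of limit is again a BV evolution, so that the viscosity in \cite{A} would be a purely technical device. Theorem~\ref{t.barrier} disproves this for the standard Ambrosio--Tortorelli energy on a rectangle. There the limit jumps from $z_0$ to a state $z^+$, and \emph{every} irreversible continuous path from $z_0$ to $z^+$ rises above the energy of $z_0$. Such a jump is incompatible with an energy-decreasing irreversible transition, whatever norm defines the viscosity. Together, the two theorems give the sharp threshold of Corollary~\ref{c.sharp}.

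The convergence proof rests on Lemma~\ref{l.stop}, which bounds the error due to an arbitrary stop by the net increment $z_i-z_{i-1}$. With it, the length estimate of \cite{KRZ13,A} extends to all $\delta\in[0,1]$ and all stopping rules. To separate small steps from large ones we use the limit set of the reparametrized nodes, as in \cite{MN}. The example uses the classical construction of damage bands in a long bar by a first integral, see \cite{PM}. Its mechanism is that the final band is narrower than the smallest zone in which an instability can start, so the inner iteration damages material and later heals it.

As in \cite{A}, we work in dimension two and do not claim uniqueness of the limit. One finer question about the jumps remains open; see Remark~\ref{r.cascade}.

\section{Notation and setting of the problem}

Let $\Om\subset\R^2$ be a bounded connected Lipschitz domain. Let $\partial_D\Om\subseteq\partial\Om$ have positive length and be regular in the sense of Gr\"oger. For a symmetric matrix $\EE$ we set $\EE_d:=\EE-\frac12(\tr\EE)\mathbf I$ and $\EE_v^\pm:=\frac12(\tr\EE)_\pm\mathbf I$. Given $\mu,\kappa>0$, we define
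\[
\Psi(\EE):=\mu|\EE_d|^2+\kappa|\EE_v^+|^2,\qquad W(z,\EE):=h(z)\Psi(\EE)+\kappa|\EE_v^-|^2 .
\]
We assume that $h,f\in C^{1,1}_{loc}(\R)$, that $h$ is convex with $h\geq h(0)>0$, and that $f$ is strongly convex with $f\geq f(1)\geq0$. Then $W(z,\cdot)$ is strongly convex with Lipschitz gradient, uniformly for $z\in[0,1]$. The energy is \eqref{F}, where $\strain(u)$ is the symmetric gradient. Up to renaming $\mu,\kappa,f$, this is the setting of \cite{A}.

We write $\Z:=H^1(\Om;[0,1])$, $\|\cdot\|_q$ for the $L^q$-norm, and $(\cdot,\cdot)$ for the scalar product in $L^2$. We fix $g\in H^1([0,T];W^{1,p}(\Om;\R^2))$ with $p>2$. For $z\in\Z$, let $\uu(t,z)$ be the minimizer of $\F(\cdot,z)$ with $u=g(t)$ on $\partial_D\Om$, and let
\[
\I(t,z):=\F(\uu(t,z),z)\,.
\]
Until Section~\ref{s.example}, the positive constants $c,C$ depend only on the data. We use the following regularity result from \cite{HMW} and \cite[Proposition~3.6]{AN}; see also \cite[Lemma~2.7]{A}.

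\begin{lemma}\label{l.reg}
There exist $r\in(2,p)$ and $\lambda\in(2,\infty)$ such that, for $t,\tilde t\in[0,T]$ and $z,\tilde z\in\Z$,
\[
\|\uu(t,z)\|_{W^{1,r}}\leq C\,,\qquad \|\uu(t,z)-\uu(\tilde t,\tilde z)\|_{W^{1,r}}\leq C\big(\|g(t)-g(\tilde t)\|_{W^{1,p}}+\|z-\tilde z\|_\lambda\big)\,.
\]
\end{lemma}

We enlarge $\lambda$ so that $\frac2\lambda+\frac2r\leq1$. Since $H^1(\Om)$ embeds compactly in $L^\lambda(\Om)$, for every $\epsilon>0$ we have
\begin{equation}\label{ehrling}
\|\varphi\|_\lambda^2\leq\epsilon\|\varphi\|_{H^1}^2+C_\epsilon\|\varphi\|_1^2\,.
\end{equation}
For $u\in W^{1,r}$ and $z\in\Z$ we set $\PP(u,z,w):=\partial_u\F(u,z)[w]$ and
\begin{align*}
\partial_z\F(u,z)[\varphi]&=\int_\Om\nabla z\cdot\nabla\varphi+\big(h'(z)\Psi(\strain(u))+f'(z)\big)\varphi\,\di x\,,\\
\slope(u,z)&:=\sup\{-\partial_z\F(u,z)[\varphi]:\ \varphi\in H^1(\Om),\ \varphi\leq0,\ \|\varphi\|_2\leq1\}\,.
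\end{align*}
The latter is the unilateral slope of \cite[Lemma~2.4]{A}. It is lower semicontinuous in $W^{1,r}\times H^1$, being a supremum of continuous functions. We call $(u,z)$ \emph{stable} if the slope vanishes. We fix $z_0\in\Z$ and $u_0:=\uu(0,z_0)$, and we assume that $(u_0,z_0)$ is stable.

\begin{lemma}\label{l.basic}
Let $u,\tilde u$ range in a bounded set $B\subset W^{1,r}$ and let $z,\tilde z\in\Z$. The derivative of $\F$ is Lipschitz on $B\times\Z$ for the norm of $W^{1,r}\times H^1$, and
\begin{gather}
\big(\partial_z\F(u,z)-\partial_z\F(\tilde u,\tilde z)\big)[z-\tilde z]\geq c\|z-\tilde z\|_{H^1}^2-C\|u-\tilde u\|_{W^{1,r}}\|z-\tilde z\|_\lambda\,,\label{mono}\\
0\leq\F(\uu(t,\tilde z),z)-\I(t,z)\leq C\|z-\tilde z\|_\lambda^2\,.\label{major}
\end{gather}
\end{lemma}

\begin{proof}
The Lipschitz continuity follows from H\"older's inequality and $\frac2\lambda+\frac2r\leq1$. For \eqref{mono} we also use the convexity of $h$ and the strong convexity of $f$. Since $\partial_u\F(\uu(t,z),z)$ vanishes on $\uu(t,\tilde z)-\uu(t,z)$, the difference in \eqref{major} is at most $C\|\uu(t,\tilde z)-\uu(t,z)\|_{H^1}^2$, and Lemma~\ref{l.reg} applies.
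\end{proof}

\begin{definition}\label{d.vv}
A triple $(t,u,z)$ defined on $[0,S]$ is an \emph{admissible curve} if the following hold:
\begin{itemize}
\item[(a)] $(t,z)\colon[0,S]\to[0,T]\times\Z$ is Lipschitz, with $t(0)=0$, $t(S)=T$, and $z(0)=z_0$;
\item[(b)] $t'\geq0$, $z'\leq0$, and $t'+\|z'\|_{H^1}\leq1$ a.e.\ in $[0,S]$;
\item[(c)] $u(s)=\uu(t(s),z(s))$ for every $s$.
\end{itemize}
Following \cite[Definition~2.6]{A}, we call it a \emph{vanishing viscosity evolution} if moreover, a.e.\ in $[0,S]$,
\begin{equation}\label{BV}
\tfrac{\di}{\di s}\F(u,z)=-\slope(u,z)\|z'\|_2+\PP(u,z,\dot g(t))\,t'\,.
\end{equation}
\end{definition}

Along an admissible curve, $u$ is absolutely continuous in $W^{1,r}$ by Lemma~\ref{l.reg}, and $u'=\dot g(t)t'$ on $\partial_D\Om$. By Lemma~\ref{l.basic} and the minimality of $u$, the energy is absolutely continuous and
\begin{equation}\label{chain}
\tfrac{\di}{\di s}\F(u,z)=\partial_z\F(u,z)[z']+\PP(u,z,\dot g(t))\,t'\qquad\text{a.e.\ in }[0,S]\,.
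\end{equation}

The second notion of evolution involves the algorithm at frozen time. Given $t\in[0,T]$, $\zeta\in\Z$, and $\rho\in[0,\infty)$, we define for $v\in\Z$
\begin{equation}\label{GA}
\begin{split}
G(v)&:=\I(t,v)+\tfrac\rho2\|v-\zeta\|_2^2\,,\\
Av&:=\argmin\{\F(\uu(t,v),z)+\tfrac\rho2\|z-\zeta\|_2^2:\ z\in H^1(\Om),\ z\leq\zeta\}\,.
\end{split}
\end{equation}
The minimizer is unique by strong convexity, and truncation at $0$ shows that $Av\in\Z$.

\begin{definition}\label{d.cascade}
A \emph{cascade} from $\zeta$ to $w$, at time $t$ and with parameter $\rho$, is a set $\Gamma\subset\{v\in\Z:v\leq\zeta\}$ which is compact in $H^1$, contains $\zeta$ and $w$, and has the following properties. With $\Gamma_*:=\{v\in\Gamma:v\neq w,\ Av\neq v\}$,
\begin{itemize}
\item[(a)] $A(\Gamma_*)\subset\Gamma$, and the union of $\Gamma$ with the segments $[v,Av]$, $v\in\Gamma_*$, is connected;
\item[(b)] the set $G(\Gamma)$ and the open intervals $(G(Av),G(v))$, $v\in\Gamma_*$, form a partition of $[G(w),G(\zeta)]$.
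\end{itemize}
Its \emph{cost} is
\[
\operatorname{cost}(\Gamma):=\tfrac\rho2\|w-\zeta\|_2^2+\sum_{v\in\Gamma_*}\big(G(v)-G(Av)\big)+\mathcal L^1(G(\Gamma))\,.
\]
\end{definition}

Thus a cascade consists of fixed points of $A$ and of countably many orbits, traversed one after another in order of decreasing $G$. By (b), its cost equals $\I(t,\zeta)-\I(t,w)$.

\begin{definition}\label{d.stag}
Let $\rho\in[0,\infty)$. An admissible curve is a \emph{$\rho$-staggered evolution} if there is a closed set $K\subset[0,S]$, containing $0$ and $S$, with the following properties. We call the components of $[0,S]\setminus K$ \emph{gaps}.
\begin{itemize}
\item[(a)] \emph{Stability}: $(u(s),z(s))$ is stable at every non-isolated point $s$ of $K$.
\item[(b)] \emph{Jumps}: on every gap $(a,b)$, $t$ is constant and $z$ is affine, and there is a cascade $\Gamma_{a,b}$ from $z(a)$ to $z(b)$ at time $t(a)$ with parameter $\rho$.
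\item[(c)] \emph{Energy balance}: for every $s\in K$,
\[
\F(u(s),z(s))+\sum_{\text{gaps }(a,b)\subset(0,s)}\operatorname{cost}(\Gamma_{a,b})=\F(u_0,z_0)+\int_0^s\PP(u,z,\dot g(t))\,t'\,\di\sigma\,.
\]
\end{itemize}
\end{definition}

For $\bar t\in(0,T)$, the endpoints of $t^{-1}(\bar t)$ are non-isolated points of $K$. Hence, in the original time variable, both one-sided limits of the evolution are stable at $\bar t$. Condition (c) says that all the energy which is lost is lost in cascades.

\section{Alternate minimization algorithm and a priori estimates}

We begin with the properties of a single iteration.

\begin{lemma}\label{l.A}
Let $G,A$ be as in \eqref{GA} and let $v\in\Z$. Then $z=Av$ is characterized by $z\leq\zeta$ and
\begin{equation}\label{VI}
\partial_z\F(\uu(t,v),z)[w-z]+\rho(z-\zeta,w-z)\geq0\qquad\text{for all }w\in H^1(\Om)\text{ with }w\leq\zeta\,.
\end{equation}
If $v\leq\zeta$, then $G\leq G(v)$ on $[v,Av]$ and
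\begin{equation}\label{descent}
G(Av)+c\|Av-v\|_{H^1}^2\leq G(v)\,.
\end{equation}
If $\tilde A$ corresponds to $(\tilde t,\tilde\zeta,\tilde\rho)$ and $\tilde v\in\Z$, then
\begin{equation}\label{Alip}
\|Av-\tilde A\tilde v\|_{H^1}\leq C\big(\|g(t)-g(\tilde t)\|_{W^{1,p}}+\|v-\tilde v\|_\lambda+\|\zeta-\tilde\zeta\|_{H^1}+|\rho-\tilde\rho|\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{VI} is the optimality condition for bounded $w$, and it extends to all $w$ by truncation. The functional minimized in \eqref{GA} is strongly convex in $H^1$, lies above $G$, and equals $G$ at $v$. This gives the second claim.

For the third, let $z:=Av$, $\tilde z:=\tilde A\tilde v$, $d:=z-\tilde z$, and $e:=\zeta-\tilde\zeta$. We test the two inequalities \eqref{VI} with $\tilde z+e$ and with $z-e$, respectively, and add them:
\[
\big(\partial_z\F(\uu(t,v),z)-\partial_z\F(\uu(\tilde t,\tilde v),\tilde z)\big)[d-e]+\rho\|d-e\|_2^2\leq C|\rho-\tilde\rho|\,\|d-e\|_2\,.
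\]
Lemmas~\ref{l.reg} and~\ref{l.basic} and Young's inequality now give \eqref{Alip}.
\end{proof}

Fix $k\in\mathbb N$ and $\delta\in[0,1]$, and set $\tau:=T/k$, $t_i:=i\tau$, $\rho:=\delta/\tau$. Let $A$ correspond to $(t_i,z_{i-1},\rho)$. Then \eqref{minu}--\eqref{minz} read $z_{i,j}=A^jz_{i-1}$ and $u_{i,j}=\uu(t_i,z_{i,j-1})$.

For each $i$ we choose \emph{any} $J_i\in\{1,2,\dots\}\cup\{\infty\}$. If $J_i<\infty$, we set $(u_i,z_i):=(u_{i,J_i},z_{i,J_i})$. If $J_i=\infty$, we let $z_i$ be any cluster point of $(z_{i,j})_j$ in $H^1$, and we set $u_i:=\uu(t_i,z_i)$; this is the choice made in \cite{A}. Cluster points exist and are fixed points of $A$. Indeed, by \eqref{descent} the iterates are bounded in $H^1$ and their increments tend to zero, while by \eqref{Alip} $A$ maps bounded sets to precompact sets.

We set $v_i:=z_i-z_{i-1}\leq0$, $v_0:=0$, and $\xi_i:=\partial_z\F(u_i,z_i)$. By \eqref{VI}, and by the stability of the initial state when $i=0$,
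\begin{equation}\label{KKT}
\xi_i[\varphi]+\rho(v_i,\varphi)\geq0\quad\text{for all }\varphi\leq-v_i\,,\qquad \xi_i[v_i]+\rho\|v_i\|_2^2=0\,.
\end{equation}
In particular,
\begin{equation}\label{slopei}
\slope(u_i,z_i)=\rho\|v_i\|_2\,,\qquad -\xi_i[v_i]=\slope(u_i,z_i)\|v_i\|_2\,.
\end{equation}

When $J_i<\infty$, the displacement $u_i$ need not be in equilibrium with $z_i$. The next lemma controls this defect.

\begin{lemma}\label{l.stop}
For every choice of $J_i$ we have $\|u_i-\uu(t_i,z_i)\|_{W^{1,r}}\leq C\|v_i\|_\lambda$.
\end{lemma}

\begin{proof}
This is trivial if $J_i=\infty$, and it follows from Lemma~\ref{l.reg} if $J_i=1$. Let $2\leq J:=J_i<\infty$, $\zeta:=z_{i-1}$, and $w_j:=z_{i,j}$. The first iterate $w_1$ minimizes
\[
H(w):=\F(\uu(t_i,\zeta),w)+\tfrac\rho2\|w-\zeta\|_2^2
\]
over $\{w\leq\zeta\}$. Hence $G(w_{J-1})\leq G(w_1)\leq H(w_1)\leq H(w_J)$. By \eqref{descent} and \eqref{major},
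\[
c\|w_J-w_{J-1}\|_{H^1}^2\leq G(w_{J-1})-G(w_J)\leq H(w_J)-G(w_J)\leq C\|w_J-\zeta\|_\lambda^2\,.
\]
Since $u_i=\uu(t_i,w_{J-1})$ and $z_i=w_J$, Lemma~\ref{l.reg} concludes the proof.
\end{proof}

\begin{lemma}\label{l.length}
With $C$ independent of $k$, of $\delta\in[0,1]$, and of the $J_i$,
\[
\sum_{i=1}^k\big(\|v_i\|_{H^1}+\|u_i-u_{i-1}\|_{W^{1,r}}\big)\leq C\,,\qquad\max_i\rho\|v_i\|_2\leq C\,.
\]
\end{lemma}

\begin{proof}
Let $a_i$, $b_i$, $l_i$, $n_i$ be the norms of $v_i$ in $L^2$, $H^1$, $L^1$, $L^\lambda$, respectively, and let $\gamma_i:=\|g(t_i)-g(t_{i-1})\|_{W^{1,p}}$. We have $\sum_i l_i=\|z_0-z_k\|_1\leq|\Om|$ and $\sum_i\gamma_i^2\leq C\tau$. By Lemmas~\ref{l.reg} and~\ref{l.stop},
\begin{equation}\label{du}
\|u_i-u_{i-1}\|_{W^{1,r}}\leq C(\gamma_i+n_i+n_{i-1})\,.
\end{equation}
We test the inequality in \eqref{KKT} at step $i-1$ with $v_i$ and subtract it from the equality at step $i$. This gives $(\xi_i-\xi_{i-1})[v_i]+\rho(v_i-v_{i-1},v_i)\leq0$. By \eqref{mono} and \eqref{du},
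\[
\rho(a_i^2-a_{i-1}^2)+2cb_i^2\leq C_1(\gamma_i^2+n_i^2+n_{i-1}^2)\,.
\]
Set $Y_i:=\rho a_i^2+C_1n_i^2$. Since $2C_1n_i^2\leq cb_i^2+Cl_ia_i$ by \eqref{ehrling}, we obtain
\begin{equation}\label{Y}
Y_i-Y_{i-1}+cb_i^2\leq C(\gamma_i^2+l_ia_i)\,.
\end{equation}

Let $y_i:=(\tau^2+Y_i/(1+\rho))^{1/2}$. Then $y_0=\tau$ and $c(\tau+a_i)\leq y_i\leq C(\tau+b_i)$, uniformly in $\rho$. Dividing \eqref{Y} by $y_i+y_{i-1}$ yields
\[
(1+\rho)(y_i-y_{i-1})+c\,\frac{b_i^2}{y_i+y_{i-1}}\leq C\Big(\frac{\gamma_i^2}\tau+l_i\Big)\,.
\]
We sum over $i$ and use $(1+\rho)y_0=\tau+\delta\leq T+1$. We find $(1+\rho)y_i\leq C$ for every $i$, which is the second estimate, and $\sum_ib_i^2/(y_i+y_{i-1})\leq C$. By the Cauchy--Schwarz inequality,
\[
\Big(\sum_ib_i\Big)^2\leq C\sum_i(y_i+y_{i-1})\leq C\Big(T+\sum_ib_i\Big)\,.
\]
Hence $\sum_ib_i\leq C$, and \eqref{du} gives the bound for the displacements.
\end{proof}

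Strong compactness follows from a variational form of the Lewy--Stampacchia inequality.

\begin{lemma}\label{l.compact}
Let $z$ and $\tilde z$ be any two states $z_i$, possibly obtained with different $k$, $\delta$, and stopping rules. Then $\|\nabla(z-\tilde z)\|_2^2\leq C\|z-\tilde z\|_\lambda$. In particular, the set of all such states is precompact in $H^1(\Om)$.
\end{lemma}

\begin{proof}
Let $D(w):=\frac12\|\nabla w\|_2^2$ and $\Theta:=\max_i|h'(z_i)\Psi(\strain(u_i))+f'(z_i)|$. Pointwise,
\[
\max_i|\strain(u_i)|\leq|\strain(u_0)|+\sum_i|\strain(u_i-u_{i-1})|\,,
\]
so Lemma~\ref{l.length} gives $\|\Theta\|_{r/2}\leq C$. Set $E(w):=D(w)+\int_\Om\Theta w\,\di x$. We claim that
\begin{equation}\label{super}
E(z_i)\leq E(w)\qquad\text{whenever }z_i\leq w\leq z_0\,.
\end{equation}
If $z_i\leq w\leq z_{i-1}$, this follows from \eqref{KKT} with $\varphi=w-z_i\geq0$, because $\rho(v_i,\varphi)\leq0$. In general we argue by induction on $i$, the case $i=0$ being trivial. The induction hypothesis gives $E(w\vee z_{i-1})\geq E(z_{i-1})$. Therefore
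\[
E(w)=E(w\wedge z_{i-1})+E(w\vee z_{i-1})-E(z_{i-1})\geq E(w\wedge z_{i-1})\geq E(z_i)\,.
\]

If instead $w\leq z_i$, then \eqref{KKT} gives $D(z_i)\leq D(w)+\int_\Om(\Theta+\rho|v_i|)|w-z_i|\,\di x$. Given any $w\leq z_0$, we apply this inequality to $w\wedge z_i$, apply \eqref{super} to $w\vee z_i$, and add. Since $\rho\|v_i\|_2\leq C$, we get
\[
D(z_i)\leq D(w)+C\|w-z_i\|_\lambda\qquad\text{for every }w\in H^1(\Om)\text{ with }w\leq z_0\,.
\]
We use this for $z$ and for $\tilde z$ with $w=\frac12(z+\tilde z)$. The parallelogram identity gives the estimate. Finally, the states are bounded in $H^1$ by Lemma~\ref{l.length}, hence precompact in $L^\lambda$.
\end{proof}

\section{Quasistatic evolutions}

Let $\tau_k:=T/k$, let $\delta_k\in[0,1]$ tend to $0$, and let $\rho_k:=\delta_k/\tau_k$. We add a superscript $k$ to the discrete quantities and introduce the nodes
\[
s^k_i:=t^k_i+\sum_{j=1}^i\|v^k_j\|_{H^1}\,,\qquad S_k:=s^k_k\,.
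\]
We call the intervals $[s^k_{i-1},s^k_i]$ \emph{steps}. Let $(\hat t_k,\hat z_k)$ be affine on each step, equal to $(t^k_i,z^k_i)$ at $s^k_i$, and constant for $s\geq S_k$. Let $\hat u_k:=\uu(\hat t_k,\hat z_k)$.

\begin{theorem}\label{t.main}
Let the stopping indices $J^k_i$ be arbitrary. Every subsequence has a further subsequence along which $\rho_k\to\rho\in[0,\infty]$, $S_k\to S<\infty$, and
\[
(\hat t_k,\hat u_k,\hat z_k)\to(t,u,z)\qquad\text{in }C\big([0,S];\R\times W^{1,r}(\Om;\R^2)\times H^1(\Om)\big)\,,
\]
where $(t,u,z)$ is an admissible curve. Moreover:
\begin{itemize}
\item[(a)] If $\rho=\infty$, then $(t,u,z)$ is a vanishing viscosity evolution. It is stable at every $s$ such that $t$ is not constant near $s$.
\item[(b)] If $\rho<\infty$, then $(t,u,z)$ is a $\rho$-staggered evolution.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: compactness.} By Lemma~\ref{l.length}, $T\leq S_k\leq C$. The curves $(\hat t_k,\hat z_k)$ are $1$-Lipschitz, and by Lemma~\ref{l.compact} they take values in a fixed compact set. The Ascoli--Arzel\`a theorem and Lemma~\ref{l.reg} give the stated convergence to an admissible curve. We also have $\hat t_k'\rightharpoonup t'$ in $L^2(0,S)$ and $\hat z_k'\rightharpoonup z'$ in $L^2(0,S;H^1)$.

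We may assume that the sets of nodes converge in the Hausdorff distance to a closed set $K\subset[0,S]$, which contains $0$ and $S$. The closure of each gap of $K$ is a limit of steps. Conversely, every nondegenerate limit of steps is the closure of a gap.

Let $K_0$ be the set obtained by removing from $(0,S)$ the closures of the gaps. Then $K\setminus K_0$ is countable. For $s\in K_0$, the length of the step containing $s$ tends to zero.

\emph{Step 2: the limit on $K_0$.} For $s\in(s^k_{i-1},s^k_i]$ set $\bar\xi_k(s):=\xi^k_i$ and $\beta_k(s):=\rho_k\|v^k_i\|_2$, and extend both by zero for $s>S_k$. These functions are uniformly bounded in $(H^1)^*$ and in $\R$, by Lemmas~\ref{l.reg} and~\ref{l.length}. Let $\xi:=\partial_z\F(u,z)$ and $\beta:=\slope(u,z)$. By Lemma~\ref{l.stop} and \eqref{slopei}, for $s\in K_0$ we have
\[
\bar\xi_k(s)\to\xi(s)\quad\text{in }(H^1)^*\,,\qquad\beta(s)\leq\liminf_{k\to\infty}\beta_k(s)\,.
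\]
In particular, $\beta_k\wedge\beta\to\beta$ pointwise and boundedly on $K_0$. By \eqref{slopei}, $-\bar\xi_k[\hat z_k']=\beta_k\|\hat z_k'\|_2$. Dominated convergence and weak lower semicontinuity give
\[
-\int_{K_0}\xi[z']\,\di s=\lim_{k\to\infty}\int_{K_0}\beta_k\|\hat z_k'\|_2\,\di s\geq\liminf_{k\to\infty}\int_{K_0}\beta\|\hat z_k'\|_2\,\di s\geq\int_{K_0}\beta\|z'\|_2\,\di s\,.
\]
On the other hand, $-\xi[z']\leq\beta\|z'\|_2$ a.e.\ in $K_0$, because $z'\leq0$. Furthermore,
\[
\int_0^{S_k}\beta_k\hat t_k'\,\di s=\delta_k\sum_i\|v^k_i\|_2\leq C\delta_k\to0\,,
\]
so the same argument gives $\int_{K_0}\beta t'\,\di s=0$. We conclude that
\begin{equation}\label{onK}
-\xi[z']=\beta\|z'\|_2\quad\text{and}\quad\beta t'=0\qquad\text{a.e.\ in }K\,.
\end{equation}

\emph{Step 3: proof of (a).} By Lemma~\ref{l.length}, $\max_i\|v^k_i\|_2\leq C/\rho_k\to0$. By Lemma~\ref{l.compact}, also $\max_i\|v^k_i\|_{H^1}\to0$. Thus there are no gaps, and \eqref{BV} follows from \eqref{chain} and \eqref{onK}. If $\beta(s)>0$, then $\beta>0$ near $s$ by lower semicontinuity, and $t$ is constant there by \eqref{onK}.

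\emph{Step 4: stability for $\rho<\infty$.} Let $s$ be a non-isolated point of $K$. For large $k$, any given neighborhood of $s$ contains two distinct nodes. A diagonal argument gives a sequence of steps shrinking to $s$. Along it, $(u^k_i,z^k_i)\to(u(s),z(s))$ by Lemma~\ref{l.stop}, and $\slope(u^k_i,z^k_i)=\rho_k\|v^k_i\|_2\to0$. Hence $\beta(s)=0$. In particular, \eqref{onK} gives $\xi[z']=0$ a.e.\ in $K$.

\emph{Step 5: the gaps for $\rho<\infty$.} Let $(a,b)$ be a gap, and let $i=i_k$ be such that $[s^k_{i-1},s^k_i]\to[a,b]$. Then $t$ is constant and $z$ is affine on $[a,b]$. Set $\zeta:=z(a)$ and $w:=z(b)$. Let $G,A$ correspond to $(t(a),\zeta,\rho)$, and let $G_k,A_k$ correspond to $(t^k_i,z^k_{i-1},\rho_k)$.

Let $\Gamma_k:=\{w^k_0,\dots,w^k_{N_k}\}$ be the set of inner iterates $w^k_j:=z^k_{i,j}$. Here $N_k:=J^k_i$ if this is finite. Otherwise we choose $N_k\geq1$ with $\|w^k_{N_k}-z^k_i\|_{H^1}\leq1/k$. In both cases $w^k_0\to\zeta$ and $w^k_{N_k}\to w$.

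The iterates are bounded in $H^1$ by \eqref{descent}. By \eqref{Alip}, $A_k\to A$ uniformly on $\Z$, and $A$ maps bounded sets to precompact sets. Hence $\bigcup_k\Gamma_k$ is precompact in $H^1$. Along a subsequence, $\Gamma_k$ converges in the Hausdorff distance to a compact set $\Gamma\ni\zeta,w$. If $w^k_{j_k}\to v$, then $A_kw^k_{j_k}\to Av$ and $G_k(w^k_{j_k})\to G(v)$. In particular, $G(w)\leq G\leq G(\zeta)$ on $\Gamma$.

If $v=\lim w^k_{j_k}$ belongs to $\Gamma_*$, then $j_k<N_k$ for large $k$, and so $Av=\lim w^k_{j_k+1}\in\Gamma$. Conversely, every limit of segments $[w^k_j,w^k_{j+1}]$ has the form $[v,Av]$ with $v,Av\in\Gamma$. Such a segment reduces to a point unless $v\in\Gamma_*$: indeed, if $v=w$, then $G(Aw)\geq G(w)$, and $Aw=w$ by \eqref{descent}. Thus the union in Definition~\ref{d.cascade}(a) is the Hausdorff limit of the polygonal lines through the iterates, and it is connected.

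Let $v=\lim w^k_{j_k}\in\Gamma_*$ and $\tilde v=\lim w^k_{l_k}\in\Gamma\setminus\{v\}$. Along a subsequence, either $l_k>j_k$ or $l_k<j_k$. Accordingly,
\[
G(\tilde v)\leq G(Av)\qquad\text{or}\qquad G(v)\leq G(A\tilde v)\leq G(\tilde v)\,.
\]
So the sets in Definition~\ref{d.cascade}(b) are pairwise disjoint.

Finally, every level in $(G(w),G(\zeta))$ lies, for large $k$, between the values of $G_k$ at two consecutive iterates. It therefore lies in $[G(Av),G(v)]$ for some $v\in\Gamma\setminus\{w\}$, so these sets cover $[G(w),G(\zeta)]$. Thus $\Gamma$ is a cascade.

By \eqref{chain}, its cost equals $-\int_a^b\xi[z']\,\di s$. Integrating \eqref{chain} over $(0,s)$ and using Step~4 gives the energy balance.
\end{proof}

\begin{remark}\label{r.cascade}
If all inner loops are run to convergence, then $z(b)$ is a fixed point of $A$ for every gap $(a,b)$. If the $J^k_i$ are uniformly bounded, each cascade above is a finite orbit.

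In general, $G(\Gamma)$ consists of values of $G$ at fixed points of $A$, together with a countable set. Hence the term $\mathcal L^1(G(\Gamma))$ vanishes whenever the critical values of $G$ are negligible. We do not know whether it can be positive otherwise.

By Lemma~\ref{l.A}, a cascade joins $\zeta$ to $w$ inside $\{v\leq\zeta:G(v)\leq G(\zeta)\}$. So no gap starts at a strict local minimizer of $G$ on $\{v\leq\zeta\}$. However, the connection need not be monotone, and we show next that this matters.
\end{remark}

\section{A jump across an energy barrier}\label{s.example}

In this section all inner loops are run to convergence, as in \cite{A}.

\begin{theorem}\label{t.barrier}
For every $M\geq0$ there exist a rectangle $\Om$, constants $\mu,\kappa,\eta,\varepsilon>0$, and smooth data $g$ and $z_0$, with $(u_0,z_0)$ stable, such that the following holds for
\[
h(z)=z^2+\eta\,,\qquad f(z)=\tfrac1{2\varepsilon^2}(1-z)^2\,.
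\]
Let $(t,u,z)$ be any limit in Theorem~\ref{t.main} along a subsequence with $\rho_k\leq M$ and $J^k_i=\infty$. Write $t^{-1}(T/2)=[s_-,s_+]$. Then $z(s_-)=z_0$, $z^+:=z(s_+)\neq z_0$, and there is $c>0$ such that
\begin{equation}\label{barrier}
\sup_{\vartheta\in[0,1]}\I(T/2,\gamma(\vartheta))\geq\I(T/2,z_0)+c
\end{equation}
for every $L^2$-continuous path $\gamma\colon[0,1]\to\Z$ from $z_0$ to $z^+$ with $z^+\leq\gamma\leq z_0$.

In particular, no vanishing viscosity evolution takes both values $z_0$ and $z^+$ at time $T/2$.
\end{theorem}

It suffices to prove the theorem for $\varepsilon=1$ and for one value $M=\rho_0>0$. Indeed, replace $\Om$ by $\varepsilon\Om$, $f$ by $\varepsilon^{-2}f$, and $(u,z)$ by $(u,z)(\cdot/\varepsilon)$. This preserves $\F$ and multiplies $\|\cdot\|_2^2$ by $\varepsilon^2$. So the rescaled scheme with ratio $\rho$ is the original one with ratio $\varepsilon^2\rho$, and we may take $\varepsilon^2M\leq\rho_0$.

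\subsection*{The data}
We denote points by $(x,y)$ and take
\[
\Om=(0,L)\times(0,1)\,,\quad\partial_D\Om=\{0,L\}\times[0,1]\,,\quad\mu=\kappa=\tfrac12\,,\quad g(t)=\big(d(t)x/L,\,0\big)\,,
\]
with $d\geq0$ to be chosen. If $z\in\Z$ depends only on $x$, we set
\[
\CC(z):=\int_0^L\frac{\di x}{h(z)}\,,\qquad\sigma:=\frac{d(t)}{\CC(z)}\,,\qquad e:=\frac{\sigma}{h(z)}\,.
\]
The displacement $(\int_0^xe,0)$ has constant uniaxial stress $\sigma$. Hence it is $\uu(t,z)$. For $\alpha\in[0,1]$ let
\[
V_\sigma(\alpha):=\frac{(1-\alpha)^2}2-\frac{\sigma^2}{2h(\alpha)}\,,\qquad N_\sigma(\alpha):=V_\sigma'(\alpha)=\frac{\sigma^2\alpha}{h(\alpha)^2}-(1-\alpha)\,.
\]
We fix the numbers
\[
\bar z:=\tfrac8{11}\,,\qquad\hat z:=\tfrac{37}{50}\,,\qquad\theta:=\tfrac1{150}\,,\qquad\Lambda:=\tfrac{\pi+2}{\sqrt\theta}\,,\qquad e_*:=\sqrt{\tfrac{1-\bar z}{\bar z}}<1\,.
\]
Let $\sigma_*:=e_*h(\bar z)$, so that $N_{\sigma_*}(\bar z)=0$. For $\eta=0$ we have $N_{\sigma_*}'(\alpha)=1-3\bar z^3(1-\bar z)\alpha^{-4}$. This equals $-\frac18$ at $\bar z$ and is less than $-\frac1{25}$ on $[\bar z,\hat z]$. Hence, for small $\eta$,
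\begin{equation}\label{Nstar}
N_{\sigma_*}'(\bar z)\geq-\tfrac17\,,\qquad N_{\sigma_*}(\alpha)\leq-\tfrac1{25}(\alpha-\bar z)\quad\text{for }\alpha\in[\bar z,\hat z]\,.
\end{equation}

Let $\chi$ be a smooth function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with $\chi'>0$ on $(0,1)$ and $\chi''\geq0$ on $(0,\frac12)$. We set $L_1:=\Lambda+4$ and
\[
z_0(x):=\bar z+(\hat z-\bar z)\,\chi\Big(\frac{x-L_1}{L_2-L_1}\Big)\,.
\]
We take $L_2$ so large that $z_0''\geq-\frac16$ everywhere and $z_0''>-\frac1{25}(z_0-\bar z)$ for $x>L_1$. By \eqref{Nstar}, for $0\leq\sigma\leq\sigma_*$,
\begin{equation}\label{sub}
z_0''\geq N_\sigma(z_0)\,,\qquad\text{with strict inequality for }x>L_1\,.
\end{equation}

Next we fix $L>\max\{L_2+\Lambda,\,352\pi\}$, and then $m_0>0$ with
\begin{equation}\label{m0}
(20Lm_0)^{1/2}(2L)^{3/2}\leq\tfrac1{20}\,.
\end{equation}
The numbers $\eta\leq m_0^2$ and $\rho_0\leq\theta$ are chosen last, small in terms of $m_0$. Note that $h\leq1$ on $[0,\hat z]$, so $\CC(z_0)\geq L$. The load is
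\[
d(t):=\frac{2t}T\,d_*\,,\qquad\text{where}\quad d_*:=\sigma_*\CC(z_0)<e_*L\,.
\]
By \eqref{sub} and $z_0'(0)=z_0'(L)=0$, the state $(\uu(t,z_0),z_0)$ is stable for $t\leq T/2$.

\subsection*{The discrete solutions}
Below, \emph{increasing} means independent of $y$ and nondecreasing in $x$.

\begin{lemma}\label{l.1d}
If $\zeta,v\in\Z$ are increasing, so is $Av$. If $z=Az$ is increasing, then
\begin{equation}\label{ode}
z''\geq N_\sigma(z)-\rho(\zeta-z)\quad\text{in }(0,L)\,,\qquad\text{with equality in }\{z<\zeta\}\,.
\end{equation}
Moreover, $z'=0$ at each endpoint of $[0,L]$ where $z<\zeta$.
\end{lemma}

\begin{proof}
Up to a constant, $Av$ minimizes $\frac12\int_\Om e^2z^2+|\nabla z|^2+(1-z)^2+\rho(z-\zeta)^2$ over $0\leq z\leq\zeta$. Here $e=\sigma/h(v)$ is nonincreasing in $x$. Averaging in $y$ preserves the constraint and does not increase this functional.

The same is true of the nondecreasing rearrangement in $x$, see \cite{Kaw}. Indeed, it preserves the order, fixes $\zeta$, and is nonexpansive in $L^2$. It preserves $\int(1-z)^2$, and it does not increase $\int|z'|^2$ or $\int e^2z^2$. By uniqueness, $Av$ is increasing. The remaining assertions restate \eqref{VI}.
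\end{proof}

The next lemma shows that, just beyond the critical load, every increasing fixed point contains a deep crack.

\begin{lemma}\label{l.deep}
If $\eta$ and $\rho_0$ are small enough, the following holds. Let $\rho\leq\rho_0$, $\zeta=z_0$, and $d_*<d:=d(t)<e_*L$. Then every increasing fixed point $z$ of $A$ satisfies $z(0)<m_0$.
\end{lemma}

\begin{proof}
Suppose that $z\geq m_0$. By \eqref{ode}, $z$ is semiconvex, and it is smooth in $\{z<z_0\}$. At an interior contact point it is touched from above by the smooth function $z_0$. Hence it is differentiable there, with $z'=z_0'$, and $z\in C^1(0,L)$.

\emph{Step 1: every component of $\{z<z_0\}$ has length at most $\Lambda$.} For small $\eta$ we have $4\alpha/h(\alpha)>1/\alpha$ on $[m_0,\hat z]$. If $\alpha\in[m_0,\hat z]$ and $N_\sigma(\alpha)\geq-\theta$, then
\[
N_\sigma'(\alpha)=1-\frac{\sigma^2\alpha}{h(\alpha)^2}\Big(\frac{4\alpha}{h(\alpha)}-\frac1\alpha\Big)\leq1-(1-\alpha-\theta)\Big(\frac{4\alpha}{h(\alpha)}-\frac1\alpha\Big)\,.
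\]
For $\eta=0$ the right-hand side equals $(4\alpha-3+3\theta)/\alpha\leq-3\theta$. So it is at most $-2\theta$ for small $\eta$, independently of $\sigma$. In particular, $\{N_\sigma\geq-\theta\}$ is an initial segment of $[m_0,\hat z]$, possibly empty.

Thus a component consists of an interval $I_1$, where $N_\sigma(z)\geq-\theta$, followed by an interval $I_2$, where $N_\sigma(z)<-\theta$. On $I_2$ we have $z''\leq-\theta$, $z'\geq0$, and $0\leq z\leq1$. Hence $|I_2|\leq\sqrt{2/\theta}$.

On $I_1$ the function $w:=z'\geq0$ satisfies
\[
w''=(N_\sigma'(z)+\rho)w-\rho z_0'\leq-\theta w\,.
\]
Testing with the first Dirichlet eigenfunction of $I_1$ shows that either $|I_1|\leq\pi/\sqrt\theta$ or $w\equiv0$ on $I_1$.

It remains to exclude that $z$ equals a constant $\alpha$ on a nondegenerate $I_1$. In that case $N_\sigma(\alpha)=\rho(z_0-\alpha)\geq0$, so $I_1$ is the whole component. Since $z_0$ is nondecreasing, the component extends to $x=L$, and thus $z\leq\alpha<\hat z$ everywhere. Its left endpoint is either $0$ or a contact point with $z_0'=0$. In both cases $\alpha\leq\bar z$. Now $N_\sigma(\alpha)\geq0$ gives
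\[
e\geq\frac\sigma{h(\alpha)}\geq\sqrt{\frac{1-\alpha}\alpha}\geq e_*\qquad\text{on }[0,L]\,.
\]
Hence $d=\int_0^Le\,\di x\geq e_*L$, a contradiction.

\emph{Step 2: there is a single band.} By Step 1, the first contact point $x_0$ exists and satisfies $x_0\leq\Lambda<L_1$. By monotonicity, $z=\bar z$ on $[x_0,L_1]$. Then \eqref{ode} gives $N_\sigma(\bar z)\leq0$, that is, $\sigma\leq\sigma_*$.

Suppose that $\{z<z_0\}$ has a component with endpoints $x_-<x_+$ to the right of $x_0$. By monotonicity $L_1\leq x_-<L_2$, and by Step 1 $x_+<L$. So the functions
\[
\tfrac12(z')^2-V_\sigma(z)\qquad\text{and}\qquad\tfrac12(z_0')^2-V_\sigma(z_0)
\]
agree at both $x_-$ and $x_+$. On $(x_-,x_+)$ the first has derivative $-\rho(z_0-z)z'\leq0$. By \eqref{sub}, the second is nondecreasing, and it is strictly increasing near $x_-$. This is impossible.

Hence $z=z_0$ on $[x_0,L]$. Moreover $x_0>0$, since otherwise $\sigma=d/\CC(z_0)>\sigma_*$.

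\emph{Step 3: the band cannot accommodate the load.} On $[0,x_0]$ the equation \eqref{ode} is autonomous, and $z(x_0)=\bar z$, $z'(x_0)=0$. Its first integral is
\[
(z')^2=2V_\sigma(z)-2V_\sigma(\bar z)+\rho(\bar z-z)^2=q(z)\big(Q(z)-\sigma^2\big)\,,
\]
where
\[
q(\alpha):=\frac1{h(\alpha)}-\frac1{h(\bar z)}=\frac{\bar z^2-\alpha^2}{h(\alpha)h(\bar z)}\,,\qquad Q(\alpha):=h(\alpha)h(\bar z)\,\frac{2-\alpha-\bar z+\rho(\bar z-\alpha)}{\alpha+\bar z}\,.
\]
We have $Q(\bar z)=\sigma_*^2$. With $m:=z(0)\in[m_0,\bar z)$, the condition $z'(0)=0$ gives $Q(m)=\sigma^2$.

For $\eta=\rho=0$ and $0<\alpha\leq\bar z$,
\[
\frac{Q(\alpha)}{\alpha^2}=\bar z^2\Big(\frac2{\alpha+\bar z}-1\Big)\leq2\bar z-\bar z^2<1\,,\qquad\frac{Q'(\alpha)}\alpha=2\bar z^2\Big(\frac{\alpha+2\bar z}{(\alpha+\bar z)^2}-1\Big)\geq\frac{\bar z(3-4\bar z)}2=\frac4{121}\,.
\]
Hence, for small $\eta$ and $\rho_0$, we have $Q(\alpha)\leq\alpha^2$ and $Q'(\alpha)\geq\alpha/32$ on $[m_0,\bar z]$. It follows that $\sigma\leq m$, $\sigma_*\leq\bar z$, and
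\[
Q(\alpha)-\sigma^2\geq\frac{\alpha^2-m^2}{64}\quad\text{on }[m,\bar z]\,,\qquad\sigma_*-\sigma\geq\frac{\bar z^2-m^2}{64(\sigma_*+\sigma)}\geq\frac{\bar z-m}{64}\,.
\]

By uniqueness for the differential equation, $z>m$ on $(0,x_0]$. So $z'>0$ on $(0,x_0)$, and we may use $\alpha=z(x)$ as the variable of integration:
\begin{align*}
\sigma\big(\CC(z)-\CC(z_0)\big)&=\sigma\int_m^{\bar z}\sqrt{\frac{q(\alpha)}{Q(\alpha)-\sigma^2}}\,\di\alpha\leq\frac{8m}{\bar z}\int_m^{\bar z}\frac{\sqrt{\bar z^2-\alpha^2}}{\alpha\sqrt{\alpha^2-m^2}}\,\di\alpha\\
&=\frac{8m}{\bar z}\cdot\frac\pi2\Big(\frac{\bar z}m-1\Big)\leq352\pi\,(\sigma_*-\sigma)\,.
\end{align*}
Since $\CC(z_0)\geq L>352\pi$, we conclude that $d=\sigma\CC(z)\leq\sigma_*\CC(z_0)=d_*$. This contradicts $d>d_*$.
\end{proof}

From now on $\eta$ and $\rho_0$ are fixed.

\begin{lemma}\label{l.narrow}
Let $\rho\leq\rho_0$ and let $k$ be large. Then $z_i=z_0$ if $t_i\leq T/2$. If $t_i>T/2$, then
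\[
z_i\leq3m_0\quad\text{on }[0,m_0]\,,\qquad z_i=z_0\quad\text{on }[4,L]\,.
\]
\end{lemma}

\begin{proof}
The first claim follows from the stability of $z_0$ and from \eqref{VI}. By Lemma~\ref{l.1d}, each $z_i$ is an increasing fixed point of the map $A$ with obstacle $z_{i-1}$.

For large $k$, Lemma~\ref{l.deep} applies at the first $t_i>T/2$ and gives $z_i(0)<m_0$. Since $z_i''\geq-2$ and $0\leq z_i\leq1$, for $x\leq L-1$ we have
\[
1\geq z_i(x+1)-z_i(x)\geq z_i'(x)-1\,.
\]
Thus $z_i\leq3m_0$ on $[0,m_0]$. By irreversibility, this persists at all later steps.

Fix any $t_i>T/2$, and let $\sigma$ and $e$ be the corresponding stress and strain. We have $\CC(z_i)\geq m_0/(9m_0^2+\eta)\geq1/(10m_0)$ and $d(t_i)\leq2L$. Hence $\sigma\leq20Lm_0$. Since $e$ is nonincreasing with integral $d(t_i)$, we also have $e\leq2L$ on $[1,L]$. By \eqref{m0},
\[
z_ie^2\leq\sqrt{h(z_i)}\,e^2=\sigma^{1/2}e^{3/2}\leq\tfrac1{20}\qquad\text{on }[1,L]\,.
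\]
As $z_i\leq\frac34$, \eqref{ode} gives $z_i''\leq\frac1{20}-\frac14=-\frac15$ on $[1,L]\cap\{z_i<z_{i-1}\}$.

Define $\underline z(x):=\bar z\big(1-(4-x)^2/9\big)$ on $[1,4]$ and $\underline z:=z_0$ on $[4,L]$. Then $\underline z\in C^1$, $\underline z\leq z_0$, $\underline z(1)=0$, $\underline z'(L)=0$, and $\underline z''\geq-\frac16$.

Assume by induction that $\underline z\leq z_{i-1}$, and suppose that $\underline z-z_i$ attains a positive maximum. The maximum point lies in $(1,L]\cap\{z_i<z_{i-1}\}$. The derivative of $\underline z-z_i$ vanishes there, also if the point is $L$. But $\underline z-z_i$ is strictly convex nearby, a contradiction. Hence $z_i\geq\underline z$, and so $z_i=z_0$ on $[4,L]$.
\end{proof}

\subsection*{The barrier}
We now show that a band of width $4$ is too narrow to be nucleated. The competitors may depend on both variables.

\begin{lemma}\label{l.locmin}
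There exist $c,R>0$ such that $\I(T/2,z)\geq\I(T/2,z_0)+c\|z-z_0\|_2^2$ for every $z\in\Z$ with $z\leq z_0$, $z=z_0$ in $\{x>4\}$, and $\|z-z_0\|_2\leq R$.
\end{lemma}

\begin{proof}
Since $h(z)\leq1$, we have
\[
W(z,\EE)\geq\tfrac12h(z)|\EE|^2\geq\sigma_*\EE_{11}-\frac{\sigma_*^2}{2h(z)}\,.
\]
Integrating and using the boundary condition, we get
\[
\I(T/2,z)\geq\sigma_*d_*+\int_\Om\tfrac12|\nabla z|^2+V_{\sigma_*}(z)\,\di x\,\di y\,,
\]
with equality for $z=z_0$. Let $\psi:=z_0-z$. It vanishes for $x>4$, and $z_0=\bar z$ for $x\leq4$. By $N_{\sigma_*}(\bar z)=0$, \eqref{Nstar}, and Taylor's formula,
\[
\I(T/2,z)-\I(T/2,z_0)\geq\tfrac12\|\nabla\psi\|_2^2-\tfrac1{14}\|\psi\|_2^2-C\|\psi\|_3^3\,.
\]
Poincar\'e's inequality gives $\|\nabla\psi\|_2^2\geq\frac{\pi^2}{64}\|\psi\|_2^2$, and $\frac{\pi^2}{64}>\frac17$. Since $\|\psi\|_3^3\leq\|\psi\|_2\|\psi\|_4^2\leq C\|\psi\|_2\|\psi\|_{H^1}^2$, the claim follows for small $R$.
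\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.barrier}]
By Lemma~\ref{l.narrow}, $z(s)=z_0$ whenever $t(s)<T/2$. Whenever $t(s)>T/2$, we have $z(s)\leq3m_0$ in $\{x<m_0\}$ and $z(s)=z_0$ in $\{x>4\}$. By continuity, $z(s_-)=z_0$, and $z^+$ has the last two properties. In particular, $z^+\neq z_0$.

A path $\gamma$ as in the statement coincides with $z_0$ in $\{x>4\}$. It passes through a state at $L^2$-distance $\min\{R,\|z^+-z_0\|_2\}$ from $z_0$. Lemma~\ref{l.locmin} gives \eqref{barrier}.

A vanishing viscosity evolution taking the values $z_0$ and $z^+$ at time $T/2$ would provide such a path. By \eqref{BV} the energy would be nonincreasing along it, contradicting \eqref{barrier}.
\end{proof}

\begin{corollary}\label{c.sharp}
Let $\delta_k\geq0$ tend to $0$. The following are equivalent:
\begin{itemize}
\item[(a)] $\delta_k/\tau_k\to\infty$;
\item[(b)] for all data and all stopping rules, every limit of \eqref{minu}--\eqref{minz} is a vanishing viscosity evolution;
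\item[(c)] for all data, every limit obtained with $J^k_i=\infty$ is a vanishing viscosity evolution.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem~\ref{t.main} shows that (a) implies (b), and (b) contains (c). If (a) fails, then $\rho_k\leq M$ along a subsequence, and Theorem~\ref{t.barrier} contradicts (c).
\end{proof}

\begin{remark}
The data in Theorem~\ref{t.barrier} must depend on $M$. Fix any data and let $J^k_i=\infty$. For a gap $(a,b)$, set $w:=z(b)$ and $v:=z(b)-z(a)$. Then $\partial_z\F(\uu(t,w),w)[v]=-\rho\|v\|_2^2$, with $t=t(a)$. By \eqref{mono}, Lemma~\ref{l.reg}, and \eqref{ehrling}, the derivative of $\I(t,\cdot)$ in the direction $v$ is at most $(C-\rho)\|v\|_2^2$ on the whole segment $[z(a),z(b)]$. So, for fixed data, no barrier is crossed once $\rho\geq C$.
\end{remark}

\end{document}
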